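\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathrm D}
\newcommand{\PN}{\mathrm P_N}
\newcommand{\hh}{\mathsf h}
\newcommand{\ii}{\mathsf i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\rnz}{r_{\mathrm{NZ}}}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\MMSE}{MMSE}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The All-or-Nothing Phenomenon Beyond the Second Moment Condition}
\author{Claude}
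\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a signal drawn uniformly from a finite set of unit vectors and observed in Gaussian noise. Niles-Weed and Zadik proved that this model has an all-or-nothing transition whenever the overlap rate function of the prior is at least $2t/(1+t)$, the curve at which the conditional second moment method stops working. We show that this curve can be lowered at every $t\in(0,1)$ simultaneously. Under the weaker hypothesis we also obtain a stronger conclusion: we describe the posterior mean uniformly in the signal-to-noise ratio, including inside the critical window. We then show that no optimal curve exists. The smallest value that a sufficient curve can take at a given point $t$ is exactly $t$, but the curve $r(t)=t$ is not sufficient. For sparse tensor PCA at every sublinear sparsity, our results give the shape and location of the critical window.
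\end{abstract}

\section{Introduction}
Many high-dimensional estimation problems have a critical signal-to-noise ratio (SNR) at which a hidden signal first becomes estimable. In sparse problems the optimal error often falls at that point from its trivial value all the way to zero. This \emph{all-or-nothing phenomenon} has been proved for sparse linear regression~\cite{RXZ}, sparse matrix PCA~\cite{BMR} and many planted subgraph models~\cite{MNSSZ}.

For Gaussian additive models, Niles-Weed and Zadik~\cite{NZ} traced the phenomenon to a geometric property of the prior. Suppose the prior is uniform on $M$ unit vectors, and two independent draws have inner product at least $t$ with probability at most $M^{-r(t)+o(1)}$. Their main theorem says that the phenomenon occurs at SNR $2\log M$ if
\[
r(t)\ \geq\ \rnz(t)\triangleq\frac{2t}{1+t}\qquad\text{for all }t\in(0,1]\,.
\]
This curve has a simple meaning. In pure noise, the expected number of pairs with overlap $t$ whose members both reach the level $\sqrt{2\log M}$ is roughly $M^{\rnz(t)-r(t)}$. Below the curve such pairs are plentiful in expectation, and the second moment argument fails. We ask whether the curve is a real boundary, and what the best condition of this kind is.

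\subsection{Contribution}
\begin{itemize}
\item We show that $\rnz$ can be replaced by $\rnz(t)-\kappa t^9(1-t)^2$ for an absolute constant $\kappa>0$ (Theorem~\ref{thm:main}). Pairs that are plentiful in expectation turn out to be typically absent. Their presence would force a configuration of four points that violates submodularity of entropy.
\item Under the same hypothesis, we show that the posterior mean follows a threshold rule uniformly in the SNR, so that the error has a Gaussian profile (Theorem~\ref{thm:window}). To our knowledge this is new even under the hypothesis of~\cite{NZ}.
\item At any prescribed point $t_0$, we lower the requirement from $2t_0/(1+t_0)$ to $t_0$ without raising it at any $t>t_0$, and we show that $t_0$ is optimal. We also show that the slopes of $\rnz$ at both endpoints are optimal. It follows that there is no weakest sufficient curve (Theorem~\ref{thm:curves}).
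\item For sparse tensor PCA with $d\geq2$ and $k=o(p)$, we determine the error up to $o(1)$ at every SNR (Theorem~\ref{thm:sparse}).
\end{itemize}
The appendix contains the proof of Theorem~\ref{thm:sparse} and two standard lemmas.

\subsection{Comparison with previous work}
\paragraph{\cite{NZ}, \cite{CPSB} and \cite{Cha}}
The criterion of~\cite{NZ} comes from the conditional second moment method of~\cite{BMVVX,PWB}. Corinzia et al.~\cite{CPSB} add a rate of convergence under a quantitative form of the same condition. The exponent $2/(1+t)=2-\rnz(t)$ also appears in Chatterjee's criterion for superconcentration of Gaussian maxima~\cite{Cha}. We know of no earlier criterion for general priors that goes below $\rnz$.

\paragraph{\cite{MNSSZ} and \cite{HL}}
These papers use growth conditions of the type $r(t)\geq t$ for planted sets. Mossel et al.\ treat Bernoulli noise, and Hou and Liu treat uniformly sparse graph families with Gaussian and other weights. This suggests that $r(t)\ge t$ might suffice in every Gaussian additive model. Theorem~\ref{thm:curves} shows that it does not.

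\paragraph{\cite{PPV}, \cite{BMR} and \cite{YZ}}
A Gaussian profile for the decoding error of orthogonal signals is known in information theory; see~\cite{PPV}. Barbier, Macris and Rush~\cite{BMR} prove a replica formula for sparse matrix PCA in a range of sublinear sparsities. Yu and Zadik~\cite{YZ} analyze the critical window of Bernoulli sparse tensor PCA on the way to lower bounds for stable algorithms. Theorem~\ref{thm:window} needs only an overlap bound, and Theorem~\ref{thm:sparse} covers all $k=o(p)$. To locate the window we use the potential of~\cite{LMLKZ} and the interpolation arguments of~\cite{KXZ,EK}.

\section{Main Results}
\subsection{General framework: the Gaussian additive model}
Let $\PN$ be uniform on a set $\Sigma$ of $M$ unit vectors in $\RR^N$, with $M\to\infty$ as $N\to\infty$, and put $L=\log M$. We observe
\[
Y=\sqrt\lambda\,X+Z\,,\qquad X\sim\PN\,,\quad Z\sim\mathcal N(0,I_N)\,.
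\]
Write $\MMSE(\lambda)=\E\|X-\E[X|Y]\|^2$. The \emph{all-or-nothing phenomenon} holds (at SNR $2L$) if $\MMSE(2\beta L)$ tends to $1$ for each $\beta<1$ and to $0$ for each $\beta>1$.

Let $\Lambda$ be the density of $Y$ with respect to $\mathcal N(0,I_N)$, and let $\D(\lambda)=\E\log\Lambda(Y)$. Let $R=\ip X{X'}$, where $X'$ is a sample from the posterior. The function $\MMSE$ is nonincreasing, and by the I-MMSE relation~\cite{GSV},
\begin{equation}\label{eq:immse}
\D(\lambda)=\frac\lambda2-I(X;Y)\geq\frac\lambda2-L\,,\qquad \D'(\lambda)=\frac{1-\MMSE(\lambda)}2=\frac{\E R}2\,.
\end{equation}
So $\D$ is convex with slope in $[0,\frac12]$. As observed in~\cite{NZ}, it follows that the phenomenon holds if and only if $\D(2L)=o(L)$.

\begin{definition}
A \emph{curve} is a nondecreasing function $r:(0,1]\to[0,1]$. The sequence $\{\PN\}$ \emph{obeys} $r$ if
\[
\limsup_{N\to\infty}\frac1L\log\PN^{\otimes2}\{(x,x'):\ip x{x'}\geq t\}\leq-r(t)\qquad\text{for all }t\in(0,1]\,.
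\]
The curve is \emph{sufficient} if the all-or-nothing phenomenon holds for every sequence that obeys it.
\end{definition}

\subsection{Main results: weaker criteria and the critical window}
In this language, \cite[Theorem 2]{NZ} states that $\rnz$ is sufficient.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ such that the following curve is sufficient:
\[
r_*(t)=\frac{2t}{1+t}-\kappa\,t^9(1-t)^2\,.
\]
\end{theorem}

The proof excludes intermediate values of $R$ even at the critical SNR. This lets us resolve the transition. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:window}
Suppose $\{\PN\}$ obeys $r_*$. There are functions $\theta=\theta_N:\Sigma\to\RR$, with $\theta(X)/\sqrt{2L}\to1$ in probability, such that
\begin{equation}\label{eq:rule}
\sup_{\lambda\geq0}\ \E\big\|\E[X|Y]-X\,\1\{\ip XY>\theta(X)\}\big\|^2\to0\,.
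\end{equation}
Consequently $\sup_{\lambda\ge0}|\MMSE(\lambda)-\E\Phi(\theta(X)-\sqrt\lambda)|\to0$. If a group of orthogonal maps acts transitively on $\Sigma$, then $\theta$ can be taken constant.
\end{theorem}

One would next like to find the lowest sufficient curve. The following theorem computes the only candidate and shows that it fails.

\begin{theorem}\label{thm:curves}
\begin{enumerate}[(a)]
\item For every $t_0\in(0,1)$, the curve equal to $t_0$ on $(0,t_0]$ and to $\rnz$ on $(t_0,1]$ is sufficient.
\item Every sufficient curve satisfies $r(t)\geq t$ for all $t$.
\item For every $\ep\in(0,1)$, neither $\min\{1,(2-\ep)t\}$ nor $1-\frac{1-t}{2-\ep}$ is sufficient.
\end{enumerate}
Hence the pointwise infimum of all sufficient curves is $r(t)=t$, and this curve is not sufficient.
\end{theorem}

By (c), neither exponent in the correction $t^9(1-t)^2$ can be replaced by $1$.

\subsection{Application: the sparse tensor PCA model}
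Fix $d\geq2$ and let $k=o(p)$. Let $X=(w/\sqrt k)^{\otimes d}$, where $w$ is uniform among the vectors with exactly $k$ nonzero entries in $\{0,1\}^p$ (Bernoulli) or in $\{0,\pm1\}^p$ (Bernoulli--Rademacher). Put $\rho=k/p$ and $\ell=\log(1/\rho)$, so that $L=(1+o(1))k\ell$.

Let $\mathsf S$ have the law of $w_1$. Let $\psi(\gamma)$ be the Kullback--Leibler divergence of the law of $\sqrt\gamma\,\mathsf S+\mathcal N(0,1)$ from $\mathcal N(0,1)$, and define
\begin{equation}\label{eq:potential}
\cF(\lambda,u)=p\,\psi(\gamma)-\frac{(d-1)\lambda u^d}2\,,\qquad\gamma=\frac{d\lambda u^{d-1}}k\,.
\end{equation}
Let $\cF_-(\lambda)$ and $\cF_+(\lambda)$ be its maxima over $u\in[0,\frac1{10d}]$ and $u\in[1-\frac1{10d},1]$.

\begin{theorem}\label{thm:sparse}
For both priors and all large $p$, the equation $\cF_-(\lambda)=\cF_+(\lambda)$ has a unique solution $\lambda_*$ in $[1.9k\ell,2.1k\ell]$. It satisfies
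\[
\sup_{\lambda\geq0}\big|\MMSE(\lambda)-\Phi(\sqrt{\lambda_*}-\sqrt\lambda)\big|\to0\,,\qquad
\lambda_*=2L-k\rho^{\frac{(d-1)^2}{4d}+o(1)}+O(\log2k)\,.
\]
\end{theorem}

For example, let $k=p^{\alpha+o(1)}$. Then $\MMSE(2\log M)$ tends to $\frac12$ if $\alpha<\frac{(d-1)^2}{d^2+1}$, and to $0$ if $\alpha>\frac{(d-1)^2}{d^2+1}$.

\section{Proof of Theorem~\ref{thm:main}: An overlap gap for near-maximizers}\label{sec:main}
In this section $\{\PN\}$ obeys $r_*$, with $\kappa\leq1/20$ to be chosen. Set
\[
\varsigma(q)=\rnz(q)-r_*(q)\,,\qquad \eta(q)=4\kappa q^8(1-q)^2\,,\qquad \mu=\mathcal N\big(0,\tfrac1{2L}I_N\big)\,.
\]
The main step is a statement about pure noise.

\begin{proposition}\label{prop:gap}
If $\kappa$ is a small enough absolute constant, the following holds for each $q\in(0,1)$, with $\eta=\eta(q)$, and all large $N$. For $g\sim\mu$, with probability at least $1-e^{-L\eta^2/4}$ there are no $x,x'\in\Sigma$ with
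\[
|\ip x{x'}-q|\leq\eta\qquad\text{and}\qquad\min\{\ip gx,\ip g{x'}\}\geq1-\eta/2\,.
\]
\end{proposition}

If such a pair existed, the entropy bounds for it would be nearly tight. Tightness lets us glue copies of the pair into a four-cycle whose entropies we can compute, and these entropies are inconsistent. The use of conditionally independent copies in entropy inequalities goes back to Zhang and Yeung~\cite{ZY}.

Until the proposition is proved, constants in $O(\cdot)$ are absolute and do not depend on $\kappa$. The parameters $q,\eta$ are fixed, and $N$ is large depending on them. Random variables not involving Gaussian noise take finitely many values. We write $\hh=H/L$ and $\ii=I/L$ for normalized entropy and mutual information, and $\|S\|_2=(\E\|S\|^2)^{1/2}$. For random vectors, $\ip UV=a+O(\delta)$ means $\E|\ip UV-a|=O(\delta)$.

\subsection{Vectors hidden by the noise}
Let $\cW_2$ be the quadratic Wasserstein distance. Talagrand's inequality~\cite{Tal} states that $\cW_2^2(\nu,\mu)\leq\mathrm{KL}(\nu\|\mu)/L$ for every law $\nu$. Let $g\sim\mu$ be independent of $W$ and arbitrarily coupled with $\xi$, and let $T$ be a function of $(W,\xi)$. The mean divergence of $\Law(g-T|W,\xi)$ from $\mu$ equals $I(\xi;g|W)-L(2\E\ip gT-\|T\|_2^2)$. Therefore
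\begin{equation}\label{eq:tal}
0\leq\E\,\cW_2^2\big(\Law(g-T|W,\xi),\mu\big)\leq\ii(\xi;g|W)-2\E\ip gT+\|T\|_2^2\,.
\end{equation}

For a random vector $S$, and $g\sim\mu$ independent of $(S,W)$, define
\[
\omega(S|W)=\Big(\E\,\cW_2^2\big(\Law(S+g|W),\mu\big)\Big)^{1/2}\,.
\]
We omit $W$ when it is constant. This quantity does not change if we add to $W$ a variable that is conditionally independent of $S$ given $W$.

\begin{lemma}\label{lem:calc}
Write $\omega=\omega(S|W)$.
\begin{enumerate}[(a)]
\item If $W'$ determines $(W,S)$, then $\omega(S+S'|W)\leq\omega+\omega(S'|W')$. Also $\omega(aS|W)\leq\omega$ for $a\in[0,1]$.
\item If $U$ is a function of $W$, then $\E|\ip SU|\leq(\omega+2L^{-1/2})\|U\|_2$.
\item Let $g\sim\mu$ be independent of $(W,S,\xi)$. There is $g'\sim\mu$, independent of $W$, such that every function $T$ of $(W,\xi)$ satisfies $|\E\ip{g'-S}T|\leq\omega\|T\|_2$. Moreover
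\[
\hh(\xi|W)\geq\ii(\xi;S+g|W)\geq2\E\ip ST-\|T\|_2^2-2\omega\|T\|_2\,.
\]
\item Let $g\sim\mu$ be arbitrarily coupled with $\xi$. For a function $T$ of $\xi$, put
\[
\Delta(\xi,T)=\hh(\xi)-2\E\ip gT+\|T\|_2^2\,.
\]
Then $\Delta(\xi,T)\geq0$. If $\xi'$ is a function of $\xi$ and $T'$ is a function of $\xi'$, then
\[
\omega(T-T'|\xi')\leq\sqrt{\Delta(\xi,T)}+\sqrt{\Delta(\xi',T')}\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
All distances below are root mean square $\cW_2$ distances. They do not increase when both laws are averaged over part of the conditioning.

(a) Given $W'$, the laws of $S+S'+g$ and $S+g$ are at distance $\omega(S'|W')$. Average down to $W$ and use the triangle inequality. For the second claim, write $aS+g=a(S+g_1)+\sqrt{1-a^2}\,g_2$ with independent $g_1,g_2\sim\mu$.

(b, c) Generate $g'$ from $(W,S+g)$ using the optimal coupling and fresh randomness. Then $g'\sim\mu$ is independent of $W$, and $\|S+g-g'\|_2=\omega$. Since $\E|\ip gU|$ and $\E|\ip{g'}U|$ are at most $L^{-1/2}\|U\|_2$, we get (b). Since $\E\ip gT=0$, we get the first claim of (c). The second follows from~\eqref{eq:tal} for $g'$ and the data processing inequality.

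(d) By~\eqref{eq:tal}, $\Law(g-T'|\xi)$ is within $\sqrt{\Delta(\xi,T)}$ of $\mu$ shifted by $T-T'$. Also $\Law(g-T'|\xi')$ is within $\sqrt{\Delta(\xi',T')}$ of $\mu$. Average the first statement down to $\xi'$ and use the triangle inequality.
\end{proof}

The overlap hypothesis enters through the following bound, valid uniformly over random pairs $(X,A)$ in $\Sigma^2$:
\begin{equation}\label{eq:pair}
\hh(X,A)\leq\frac2{1+q}+\varsigma(q)+3\,\E|\ip XA-q|+o(1)\,.
\end{equation}
To prove it, extend $r_*$ by zero to $[-1,0]$, and note that it is $3$-Lipschitz. Split $[-1,1]$ into finitely many short intervals. At most $M^{2-r_*(t)+o(1)}$ pairs have overlap in the interval starting at $t$, and the index of the interval has bounded entropy. Letting the lengths tend to zero gives $\hh(X,A)\le 2-\E r_*(\ip XA)+o(1)$, and~\eqref{eq:pair} follows.

\subsection{Gluing near-maximizing pairs}
\begin{definition}
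A \emph{$(q,\eta)$-pair} is a random pair $(X,A)\in\Sigma^2$, coupled with $g\sim\mu$, such that $\E|\ip XA-q|\leq\eta$ and both $\E\ip gX$ and $\E\ip gA$ are at least $1-\eta$.
\end{definition}

Put $c=\frac1{1+q}$ and $b=\frac{1-q}{1+q}$. Consider a $(q,\eta)$-pair with $\varsigma(q)\leq\eta\leq1$. Since $\hh(X),\hh(A)\leq1$, both $\Delta(X,X)$ and $\Delta(A,A)$ are at most $2\eta$. By~\eqref{eq:pair},
\[
\Delta\big((X,A),c(X+A)\big)\leq2c-4c+2c^2(1+q)+O(\eta)=O(\eta)\,.
\]
These three quantities are nonnegative, so the entropy bounds just used are tight up to $O(\eta)$. As $c(X+A)-X=c(A-qX)$, Lemma~\ref{lem:calc}(d) gives
\begin{equation}\label{eq:tight}
\begin{gathered}
\hh(X),\ \hh(A)=1+O(\eta)\,,\qquad\hh(X,A)=1+b+O(\eta)\,,\\
\omega(X),\ \ \omega\big(c(A-qX)\,|\,X\big),\ \ \omega\big(c(X-qA)\,|\,A\big)=O(\sqrt\eta)\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cycle}
There are absolute constants $q_0,\kappa_1\in(0,1)$ with the following property. If $q\leq q_0$ and $\max\{\varsigma(q),\varsigma(q^2)\}\leq\eta\leq\kappa_1q^8$, then for large $N$ there is no $(q,\eta)$-pair.
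\end{lemma}
\begin{proof}
Suppose that $(X,A)$ is such a pair, with $q\le1/3$. Put
\[
\ep=\eta^{1/4}\,,\qquad\alpha=\frac q{1+q^2}\,,\qquad\tau=2\alpha q\,.
\]

\emph{Step 1: a path $A,X,B$.} Let $B$ be a conditionally independent copy of $A$ given $X$. Set $V_A=A-qX$, $V_B=B-qX$ and $S=X+cV_A+cV_B$. By~\eqref{eq:tight} and Lemma~\ref{lem:calc}(a), $\omega(cV_B|X,A)$ and $\omega(S)$ are $O(\ep^2)$. By Lemma~\ref{lem:calc}(b), the vectors $X,V_A,V_B$ are pairwise orthogonal up to $O(\ep^2)$. Thus, up to $O(\ep^2)$,
\[
\ip AB=q^2\,,\qquad\ip SX=\ip SA=\ip SB=1\,,\qquad\|S\|^2=1+2b\,.
\]
Conditional independence, \eqref{eq:tight} and~\eqref{eq:pair} give
\begin{equation}\label{eq:path}
\hh(X,A,B)=1+2b+O(\ep^2)\,,\qquad\hh(A,B)\leq\frac2{1+q^2}+O(\ep^2)\,.
\end{equation}
Let $T'=(A+B)/(1+q^2)$, and take the Gaussian vector $g'$ that Lemma~\ref{lem:calc}(c) provides for $S$. With respect to $g'$, both $\Delta((X,A,B),S)$ and $\Delta((A,B),T')$ are $O(\ep^2)$. Since $S-T'=b(X-\alpha(A+B))$, Lemma~\ref{lem:calc}(d) yields
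\[
\omega\big(b(X-\alpha(A+B))\,|\,A,B\big)=O(\ep)\,.
\]

\emph{Step 2: closing the cycle.} Let $\tX$ be a conditionally independent copy of $X$ given $(A,B)$, and set $U=\tX-\alpha(A+B)$. Then $\omega(bU|X,A,B)=O(\ep)$. Hence $\omega(S+bU)=O(\ep)$, and $U$ is orthogonal to $X,A,B$ up to $O(\ep)$. It follows that, up to $O(\ep)$,
\[
\ip X\tX=\tau\,,\quad\|U\|^2=1-\tau\,,\quad\ip{S+bU}X=1\,,\quad\ip{S+bU}\tX=2\alpha+b(1-\tau)=1\,.
\]
Lemma~\ref{lem:calc}(c), applied to $S+bU$ with $T=(X+\tX)/(1+\tau)$, gives $\hh(X,\tX)\geq\frac2{1+\tau}-O(\ep)$.

The joint law is symmetric in $A$ and $B$. By submodularity and~\eqref{eq:path},
\begin{align*}
2\hh(X,\tX,A)&\geq\hh(X,\tX,A,B)+\hh(X,\tX)=2\hh(X,A,B)-\hh(A,B)+\hh(X,\tX)\\
&\geq2(1+2b)-\frac2{1+q^2}+\frac2{1+\tau}-O(\ep)\,.
\end{align*}
Now $\ii(X;\tX|A)=2\hh(X,A)-\hh(A)-\hh(X,\tX,A)$ and $q^2\le\tau\leq2q^2$. Therefore
\begin{equation}\label{eq:upper}
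\ii(X;\tX|A)\leq\frac1{1+q^2}-\frac1{1+\tau}+O(\ep)\leq q^2+O(\ep)\,.
\end{equation}

\emph{Step 3: a lower bound on the same information.} Set $F=X-qA$ and $Q=\alpha V_B+U$. Since $\alpha-q=-\alpha q^2$, we have
\[
\tX-qA=\alpha qF+Q\,.
\]
As $b\alpha\leq c$, Lemma~\ref{lem:calc}(a) gives $\omega(bQ|X,A)=O(\ep)$, and then $\omega(cF+bQ|A)=O(\ep)$. In particular $\ip FQ=O(\ep)$. Also $\|F\|^2=1-q^2+O(\ep)$.

Let $G=cF+bQ+g$, with fresh noise $g\sim\mu$. Lemma~\ref{lem:calc}(c), with $W=A$, $\xi=\tX$ and $T=b(\tX-qA)$, gives
\[
\ii(\tX;G|A)\geq b^2\|Q\|_2^2+(2cb\alpha q-b^2\alpha^2q^2)(1-q^2)-O(\ep)\,.
\]
On the other hand, $F$ is a function of $(X,A)$. The chain rule and the bound $I(V;V+g)\leq L\|V\|_2^2$, which holds for any $V$ independent of $g$, give
\[
\ii(\tX;G|A)\leq\ii(\tX;X|A)+\ii(\tX;G|X,A)\leq\ii(X;\tX|A)+b^2\|Q\|_2^2\,.
\]
Hence $\ii(X;\tX|A)\geq(2-O(q))q^2-O(\ep)$. For small $q_0$, comparison with~\eqref{eq:upper} gives $q^2\leq O(\eta^{1/4})$. This is false when $\eta\le\kappa_1q^8$ and $\kappa_1$ is small.
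\end{proof}

Large overlaps are reduced to small ones by following a longer path.

\begin{lemma}\label{lem:chain}
Suppose a $(q,\eta)$-pair exists, where $\eta\geq\varsigma(q)$. Let $j\ge1$ satisfy $j(1-q)=O(1)$ and $j\sqrt\eta\leq1$. Then a $(q^j,O(j\sqrt\eta))$-pair exists.
\end{lemma}
\begin{proof}
Let $X_0,\dots,X_j$ be the Markov chain whose consecutive pairs have, alternately, the laws of $(X,A)$ and $(A,X)$. Put $V_m=X_m-qX_{m-1}$ and $S_m=X_0+c(V_1+\dots+V_m)$. By~\eqref{eq:tight}, $\omega(cV_m|X_0,\dots,X_{m-1})=O(\sqrt\eta)$. Lemma~\ref{lem:calc}(a) gives $\omega(S_j)=O(j\sqrt\eta)$, and Lemma~\ref{lem:calc}(b) gives
\[
\|S_m\|_2^2\leq\|S_{m-1}\|_2^2+O(\sqrt\eta)(1+\|S_{m-1}\|_2^2)+(1-q)\,.
\]
So $\|S_m\|_2=O(1)$ for $m\leq j$. Using Lemma~\ref{lem:calc}(b) again, we have $\ip{X_0}{V_m}=O(\sqrt\eta)$ and
\[
\E\ip{S_m}{X_m}=q\,\E\ip{S_{m-1}}{X_{m-1}}+(1-q)+O(\sqrt\eta)\,.
\]
Thus $\ip{X_0}{X_j}=q^j$ and $\E\ip{S_j}{X_0}=\E\ip{S_j}{X_j}=1$, all up to $O(j\sqrt\eta)$. Couple $(X_0,X_j)$ with the Gaussian vector that Lemma~\ref{lem:calc}(c) provides for $S_j$.
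\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We first show that no $(q,\eta(q))$-pair exists. For $q\leq q_0$ this follows from Lemma~\ref{lem:cycle} once $4\kappa\leq\kappa_1$, because $\eta(q)\geq\max\{\varsigma(q),\varsigma(q^2)\}$.

For $q>q_0$, let $j$ be least with $q^j\leq q_0$. Then $q^j\geq q_0^2$, $j(1-q)=O(1)$ and $j\sqrt{\eta(q)}=O(\sqrt\kappa)$. Lemma~\ref{lem:chain} would produce a $(q^j,C\sqrt\kappa)$-pair, with $C\geq1$ absolute. Since $\varsigma\leq\kappa\leq C\sqrt\kappa$, this contradicts Lemma~\ref{lem:cycle} once $C\sqrt\kappa\leq\kappa_1q_0^{16}$.

Now let $f(g)$ be the maximum of $\min\{\ip gx,\ip g{x'}\}$ over pairs with $|\ip x{x'}-q|\leq\eta$. (If there are none, we are done.) We must have $\E f(g)<1-\eta$, since otherwise the maximizer is a $(q,\eta)$-pair. The function $f$ is $1$-Lipschitz, so Gaussian concentration gives $\PP(f\geq1-\eta/2)\leq e^{-L\eta^2/4}$.
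\end{proof}

\subsection{From the gap to the all-or-nothing phenomenon}
We return to the planted model, with $\lambda=2\beta L$. We claim that each $q\in(0,1)$ has a neighborhood $I_q$ and a constant $C_q$ such that
\begin{equation}\label{eq:local}
\PP(R\in I_q)\leq C_q\,\D(\lambda)/L+o(1)\qquad\text{uniformly in }\beta\leq2\,.
\end{equation}
Let $\eta=\eta(q)$. We have $\varsigma(q)=q\eta/4$ and $\rnz(q)\geq q$, so $(1-\eta/2)\rnz(q)<r_*(q)$. For $\beta\leq1-\eta/2$, the claim therefore follows from Lemma~\ref{lem:second} in the appendix.

For larger $\beta$, put $g=Y/\sqrt{2L}$. Both $\ip gX$ and $\ip g{X'}$ have law $\mathcal N(\sqrt\beta,\frac1{2L})$, so they exceed $1-\eta/2$ with high probability. Changing measure to pure noise and using Proposition~\ref{prop:gap},
\[
\PP(|R-q|\leq\eta)\leq o(1)+e^{L\eta^2/8}e^{-L\eta^2/4}+\PP\big(\log\Lambda(Y)>L\eta^2/8\big)\,.
\]
The negative part of $\log\Lambda(Y)$ has mean at most $1$. So the last term is at most $8(\D(\lambda)+1)/(L\eta^2)$, which proves~\eqref{eq:local}.

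Fix $\beta_0<1$. The ratio $r_*/\rnz$ tends to $1$ at both endpoints, so there is $\delta>0$ such that $\beta_0\rnz<r_*$ on $(0,\delta]\cup[1-\delta,1]$. Let $\ep\in(0,\delta)$. Cover $[\delta,1-\delta]$ by finitely many sets $I_q$, and apply Lemma~\ref{lem:second} on the rest of $[\ep,1]$. With $C$ depending only on $\beta_0$, the function $f(\beta)=\D(2\beta L)/L$ satisfies
\[
f'(\beta)=\E R\leq\ep+Cf(\beta)+o(1)\qquad\text{uniformly in }\beta\leq\beta_0\,.
\]
Gr\"onwall's inequality gives $\limsup f(\beta_0)\leq\ep e^C$, so $f(\beta_0)\to0$. Finally $f(1)\leq f(\beta_0)+1-\beta_0$, and letting $\beta_0\to1$ gives $\D(2L)=o(L)$. \qed

\section{Proof of Theorem~\ref{thm:window}: The critical window}
Write $\sigma=\sqrt\lambda$. Let $m_\sigma(y)$ be the posterior mean, and let $J_\sigma(y)=\1\{\|m_\sigma(y)\|^2>1/2\}$.

\paragraph{Step 1: the posterior mean is close to $0$ or to $X$.}
We show that
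\begin{equation}\label{eq:dich}
\delta_N\triangleq\sup_\sigma\E\|m_\sigma-XJ_\sigma\|^2=\sup_\sigma\E\min\{\|m_\sigma\|^2,1-\|m_\sigma\|^2\}\to0\,.
\end{equation}
The equality holds because $\E[\|m_\sigma-X\|^2|Y]=1-\|m_\sigma\|^2$. By Theorem~\ref{thm:main}, we need only consider sequences $\lambda=(2+o(1))L$. For these $\D(\lambda)=o(L)$.

Fix $\ep<1/4$. Let $\pi_1$ and $\pi_0$ be the posterior masses of $\{x':\ip X{x'}>1-\ep\}$ and $\{x':\ip X{x'}<\ep\}$. By~\eqref{eq:local}, $\pi_0+\pi_1\to1$ in probability. Condition on $X$ and on the component of $Y$ orthogonal to $X$. Then $\log(\pi_1/\pi_0)$ is either infinite, or increases at rate at least $\sigma/2$ in the variable $\ip XY\sim\mathcal N(\sigma,1)$. So $|\log(\pi_1/\pi_0)|\to\infty$ in probability. Hence, with high probability, $\ip X{m_\sigma}$ is at least $1-2\ep$ or at most $2\ep$.

On the event $\Omega=\{\|m_\sigma\|\geq1-2\ep\}$ we have $1-\|m_\sigma\|^2\leq4\ep$. Since $\Omega$ is determined by $Y$,
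\[
\E[\|m_\sigma\|^2\1_{\Omega^c}]=\E[\ip X{m_\sigma}\1_{\Omega^c}]\leq2\ep+o(1)\,.
\]
This proves~\eqref{eq:dich}.

\paragraph{Step 2: a threshold at each SNR.}
Fix a sequence $\sigma\to\infty$. Condition on $X=x$, and write $Y=(\sigma+u)x+z$ with $z\perp x$, so that $u\sim\mathcal N(0,1)$. The function $f(u,z)=\sigma^{-1}\log\Lambda(Y)$ is convex, with gradient $m_\sigma$. Set
\[
\bar f(u)=\E_zf(u,z)\,,\qquad e=f-\bar f\,,\qquad\delta^2=\E[\|m_\sigma-xJ_\sigma\|^2\,|\,X=x]\,.
\]
Since $\|\nabla_zf\|\leq\|m_\sigma-xJ_\sigma\|$, the Gaussian Poincar\'e inequality gives $\E e^2\leq\delta^2$. For $a\in(0,1]$, convexity gives
\[
\partial_uf(u,z)\leq\bar f'(u+a)+\frac{|e(u+a,z)|+|e(u,z)|}a\,.
\]
By Cauchy--Schwarz, $\E|e(u+a,z)|\leq2\delta$. Since $\bar f'$ is nondecreasing and $|\bar f'|\leq1$, we have $\E|\bar f'(u+a)-\bar f'(u)|\leq a$. So the positive part of the centered variable $\partial_uf-\bar f'(u)$ has mean at most $a+3\delta/a$. Optimizing over $a$, and using $\E|\partial_uf-J_\sigma|\le\delta$, we get $\E|J_\sigma-\bar f'(u)|=O(\sqrt\delta)$.

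The set $\{\bar f'>1/2\}$ has the form $\{\sigma+u>\theta_\sigma(x)\}$ for some $\theta_\sigma(x)\in[-\infty,\infty]$. Averaging over $x$ and using~\eqref{eq:dich}, we find that with high probability
\begin{equation}\label{eq:fixed}
J_\sigma(Y)=\1\{\ip XY>\theta_\sigma(X)\}\,.
\end{equation}

\paragraph{Step 3: nearby SNRs.}
Fix $s\in\RR$ and let $\sigma'=\sigma+s$. The laws of $(X,Y)$ at $\sigma$ and $\sigma'$ have likelihood ratio $e^{su-s^2/2}$, so they are mutually contiguous. Under either law, $m_\sigma-XJ_\sigma$ and $m_{\sigma'}-XJ_{\sigma'}$ therefore tend to zero in $L^2$. For $\Omega=\{J_\sigma=1,J_{\sigma'}=0\}$, under the law at $\sigma'$,
\[
\PP(\Omega)+o(1)=\E[\ip X{m_\sigma}\1_\Omega]=\E[\ip{m_{\sigma'}}{m_\sigma}\1_\Omega]=o(1)\,.
\]
The same argument applies with $\sigma$ and $\sigma'$ exchanged. So $J_\sigma=J_{\sigma'}$ with high probability under both laws. With~\eqref{eq:fixed} this shows that, at SNR $(\sigma+s)^2$,
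\begin{equation}\label{eq:nearby}
\PP(J_{\sigma+s}=1\,|\,X)=\Phi(\sigma+s-\theta_\sigma(X))+o_\PP(1)\,.
\end{equation}

\paragraph{Step 4: one threshold for all SNRs.}
Couple the observations as $Y=\sigma X+B_{\sigma^2}/\sigma$, where $B$ is a Brownian motion. Then $m_\sigma$ is a continuous martingale in $\sigma$ that converges to $X$. Let $T$ be the first $\sigma$ with $\|m_\sigma\|^2\geq1-\sqrt{\delta_N}$. Optional stopping gives $\E[(1-\|m_\sigma\|^2)\1\{T\leq\sigma\}]\leq\sqrt{\delta_N}$. Together with~\eqref{eq:dich} and Markov's inequality, this gives
\[
\sup_\sigma\PP\big(J_\sigma\neq\1\{T\leq\sigma\}\big)=O(\sqrt{\delta_N})\,.
\]
Define $\theta(x)$ as the smallest median of $T$ given $X=x$. It is constant in the transitive case. By Theorem~\ref{thm:main}, $T/\sqrt{2L}\to1$ in probability, and so $\theta(X)/\sqrt{2L}\to1$ in probability.

By~\eqref{eq:nearby}, $\PP(T\leq\sigma+s|X)=\Phi(\sigma+s-\theta_\sigma(X))+o_\PP(1)$ for every fixed $s$. Apply this on a fine grid of $s\in[-K,K]$. It shows that the truncations of $\theta(X)-\sigma$ and $\theta_\sigma(X)-\sigma$ to $[-K,K]$ differ by $o_\PP(1)$, for every $K$. Hence
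\[
\E|\Phi(\sigma-\theta(X))-\Phi(\sigma-\theta_\sigma(X))|\to0\,,
\]
and we may replace $\theta_\sigma$ by $\theta$ in~\eqref{eq:fixed}. With~\eqref{eq:dich}, this proves~\eqref{eq:rule} along any sequence $\sigma\to\infty$. For $\sigma\leq\sqrt L$, both terms in~\eqref{eq:rule} tend to zero, so the convergence is uniform. The formula for the MMSE follows because $\ip XY\sim\mathcal N(\sigma,1)$ given $X$. \qed

\section{Proof of Theorem~\ref{thm:curves}: No weakest criterion}
\subsection{Part (a)}
Write $\D_\nu$ for the function $\D$ of a prior $\nu$. If $\nu\leq C\PN$ for a constant $C$, Lemma~\ref{lem:second} shows that $R\leq t_0+o(1)$ with high probability at every $\beta<1$. By~\eqref{eq:immse},
\begin{equation}\label{eq:slope}
\D_\nu(2L)-\D_\nu(2\beta L)\leq(t_0(1-\beta)+o(1))L\,.
\end{equation}

It suffices to show that $\E R\to0$ for each $\beta\in(0,1)$. Suppose instead that $\E R\geq q>0$ along a subsequence. We will build side information that contradicts~\eqref{eq:slope}. Consider the stationary Markov chain $X_0,Y_0,X_1,Y_1,\dots$, where $Y_j$ is an observation of $X_j$ at SNR $2\beta L$ and $X_{j+1}$ is a posterior sample given $Y_j$. The transition operator of $(X_j)$ is self-adjoint and positive semidefinite. By the spectral theorem and Jensen's inequality, $\E\ip{X_0}{X_J}\geq q^J$. Fix $J$. The event $\Omega=\{\ip{X_0}{X_J}\geq q^J/2\}$ has probability at least $q^J/2$. Constants in $O(\cdot)$ may now depend on $q$ and $J$.

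Let $\imath(U;V)$ denote the information density, that is, the log-density of the joint law with respect to the product of its marginals. Put
\[
a_j=\E[\imath(X_0;X_j)|\Omega]\,,\qquad b_j=\E[\imath(X_0;Y_j)|\Omega]\,.
\]
Any Markov chain $U,V,V'$ satisfies $\E e^{\imath(U;V')-\imath(U;V)}\leq1$. By Jensen's inequality, $a_j\geq b_j-O(1)$ and $b_j\geq a_{j+1}-O(1)$. We have $a_0=L$. The overlap hypothesis gives $\E[e^{-\imath(X_0;X_J)}\1_\Omega]\leq M^{-t_0+o(1)}$, so $a_J\geq(t_0-o(1))L$. Hence some $j<J$ satisfies
\[
a_j-b_j\leq(1/J+o(1))L\,,\qquad b_j\geq(t_0-o(1))L\,.
\]

Let $\widetilde Y$ be a fresh observation of $X_j$ at the same SNR. The map $y\mapsto\imath(X_0;y)$ is $O(\sqrt L)$-Lipschitz, and $Y_j,\widetilde Y$ have the same Gaussian law given $(X_0,X_j)$. By the Poincar\'e inequality, replacing $Y_j$ by $\widetilde Y$ changes $b_j$ by $O(\sqrt L)$.

Now condition on $\Omega$. The mutual information of two variables under this law differs from $\E[\imath|\Omega]$ by three relative entropies, one for the joint law and one for each marginal. Each lies in $[0,\log(1/\PP(\Omega))]$. So, under the conditioned law,
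\begin{equation}\label{eq:side}
I(X_0;\widetilde Y)\geq(t_0-o(1))L\,,\qquad I(X_0;X_j)-I(X_0;\widetilde Y)\leq(1/J+o(1))L\,.
\end{equation}
Under this law $X_j$ has a distribution $\nu\leq\PN/\PP(\Omega)$, and $\widetilde Y$ is still a Gaussian observation of $X_j$. Let $\bar\D(\lambda)=\E\,\D_{\Law(X_j|X_0)}(\lambda)$, which is convex and vanishes at $0$. By~\eqref{eq:immse}, an observation of $X_j$ at SNR $\lambda$ carries information $\bar\D(\lambda)-\D_\nu(\lambda)$ about $X_0$, and this is at most $I(X_0;X_j)$. Convexity, \eqref{eq:side} and~\eqref{eq:slope} now give
\[
\frac{1-\beta}\beta(t_0-o(1))L\leq\frac{1-\beta}\beta\bar\D(2\beta L)\leq\bar\D(2L)-\bar\D(2\beta L)\leq\Big(t_0(1-\beta)+\frac1J+o(1)\Big)L\,.
\]
Thus $t_0(1-\beta)^2/\beta\leq1/J$, which fails for large $J$.

\subsection{Parts (b) and (c)}
For each curve we give priors that obey it and have $\liminf\D(2L)/L>0$. Below, vectors $e$ with distinct subscripts are orthonormal, all indices are uniform, and $n\to\infty$.

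\paragraph{A curve with $r(t)<t$.}
By monotonicity we may assume $t<1$. Choose $a\in(r(t),t)$, and let $X=\sqrt t\,e_i+\sqrt{1-t}\,e_{i,j}$ with $i\leq\lceil n^a\rceil$ and $j\leq\lceil n^{1-a}\rceil$. These priors obey the curve equal to $a$ on $(0,t]$ and to $1$ on $(t,1]$, so they obey $r$. At $\lambda=2L$,
\[
I(X;Y)\leq H(i)+I(X;Y|i)\leq(a+1-t+o(1))L\,.
\]
Hence $\D(2L)\geq(t-a-o(1))L$.

\paragraph{The curve $\min\{1,(2-\ep)t\}$.}
Let $x$ be uniform on $\{\pm n^{-1/2}\}^n$, and let $X=(\frac12x^{\otimes2},\frac{\sqrt3}2e_{x,i})$. Choose the range of $i$ so that $L=(1+o(1))\frac{2n}{2-\ep}$. By Hoeffding's inequality, two independent draws have overlap at least $t$ with probability at most $M^{-1}+2e^{-2nt}$. So the priors obey the curve.

At $\lambda=2L$, the first block observes $x^{\otimes2}$ at SNR $ln$, where $l\to\frac1{2-\ep}>\frac12$. Apply Lemma~\ref{lem:guerra} to this block, with $d=2$ and $k=p=n$. The Gaussian capacity bound gives $\psi(\gamma)\geq\frac12(\gamma-\log(1+\gamma))$, and so
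\[
\D(2L)\geq n\big(l^2u^2-lu^2/2-O(u^3)\big)\,.
\]
For a small fixed $u>0$ this is a positive multiple of $n$.

\paragraph{The curve $1-\frac{1-t}{2-\ep}$.}
Fix a small $\delta>0$, and let $K=\lceil2^ne^{-\delta n}\rceil$. A Hamming ball of radius $j$ in $\{\pm1\}^n$ has at most $\delta^{-j}(1+\delta)^n$ points. Choose a $K$-subset $\mathcal C$ of the cube uniformly at random, and apply Markov's inequality with a union bound over radii. We obtain a set $\mathcal C$ in which, for every $j$, two independent uniform elements are within distance $j$ with probability at most $9n\delta^{-j}/K$.

Let $X=e_i\otimes y/\sqrt n$, with $y$ uniform on $\mathcal C$. Choose the range of $i$ so that $\gamma\triangleq2L/n\to(2-\ep)\log(1/\delta)$. Overlap at least $t>0$ requires equal indices $i$ and distance at most $(1-t)n/2$. This has probability at most $9n\delta^{-(1-t)n/2}/M$, so the priors obey the curve.

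Entropy in nats is at least the Bayes error. So a uniform sign observed at SNR $\gamma$ has conditional entropy at least $\Phi(-\sqrt\gamma)$, and uniform signs maximize the information on this channel. By~\eqref{eq:immse},
\[
\D(2L)=H(X|Y)\geq H(y|Y,i)\geq\log K-n\big(\log2-\Phi(-\sqrt\gamma)\big)\geq n\big(\Phi(-\sqrt\gamma)-\delta\big)\,.
\]
As $\delta\to0$, the limit of $\Phi(-\sqrt\gamma)$ is $\delta^{1-\ep/2+o(1)}$, which exceeds $\delta$.

\medskip
Parts (a) and (b) identify the pointwise infimum as $r(t)=t$. This curve lies below $\min\{1,(2-\ep)t\}$, so it is not sufficient. \qed

\section{Conclusion}
The second moment curve $2t/(1+t)$ is sharp to first order at its two endpoints, but it can be lowered everywhere in between. No single curve gives the best criterion, and the best value at each individual point $t$ is $t$.

We have not described the set of all sufficient curves. The constant $\kappa$ in Theorem~\ref{thm:main} is small, and the exponent $9$ comes mainly from taking square roots twice in Lemma~\ref{lem:cycle}. We do not know whether $\rnz(t)-\kappa t^2(1-t)^2$ is sufficient for some $\kappa>0$.

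\appendix
\section{Omitted proofs}
\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For both priors, overlap at least $t>0$ forces the two supports to share at least $\sqrt t\,k$ points. This has probability at most $2^k\rho^{\sqrt tk}$. So the priors obey $\sqrt t\geq\rnz(t)$, as in~\cite[Proposition 2]{NZ}. They are also transitive. Theorem~\ref{thm:window} therefore holds with a constant $\theta=(1+o(1))\sqrt{2k\ell}$, and it remains to locate $\theta$. Throughout, $\lambda\in[1.9k\ell,2.1k\ell]$ and constants may depend on $d$.

\paragraph{The scalar channel.}
Let $y=\sqrt\gamma\,\mathsf S+\mathcal N(0,1)$, and let $\mathsf S'$ be a posterior sample. Let $\zeta$ have the law of $\mathsf S\mathsf S'$ given $\mathsf S\neq0$, and put $\varphi(\gamma)=\E\zeta$. Then $\psi'=\rho\varphi/2$, and
\[
\partial_u\cF=\tfrac12d(d-1)\lambda u^{d-2}(\varphi(\gamma)-u)\,.
\]

If $u\leq\frac1{10d}$, then $\gamma\leq0.21\ell$. The posterior probability of $\mathsf S\ne0$ is at most $2\rho$ times the likelihood ratio of $\mathsf S\neq0$ against $\mathsf S=0$. Hence $\PP(\zeta\neq0)\leq2\rho e^\gamma\leq2\rho^{0.79}$. In the Bernoulli case $\varphi\geq\rho$. In the Bernoulli--Rademacher case $|\E[\mathsf S|y]|$ times the likelihood ratio of $y$ equals $\rho e^{-\gamma/2}|\sinh(\sqrt\gamma y)|$, and the latter ratio is at least $1/2$. This gives $\varphi\leq2\rho\sinh\gamma$, which is less than $u$ for $u>0$.

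If $u\geq1-\frac1{10d}$, then $\gamma\geq3\ell$. Put $\vartheta=\sqrt\gamma/2+\ell/\sqrt\gamma$. The guess $\operatorname{sign}(y)\1\{|y|>\vartheta\}$ shows that the Bayes error $P_e$ satisfies
\begin{equation}\label{eq:bayes}
\tfrac12\Phi(-\vartheta)\leq P_e\leq2\Phi(-\vartheta)+\rho\Phi(\vartheta-\sqrt\gamma)\leq2\rho\,e^{-(\gamma-2\ell)^2/(8\gamma)}\,.
\end{equation}
The lower bound holds because, for $y\geq\vartheta$, the joint densities with $\mathsf S=0$ and with $\mathsf S=1$ are both at least half the standard normal density. Thus $\PP(\zeta\neq1)\leq2P_e/\rho\leq4\rho^{1/24}$.

It follows that any maximizers $u_\pm$ defining $\cF_\pm$ satisfy $u=\varphi(\gamma)$, with $u_-\to0$ and $u_+\to1$. For the Bernoulli--Rademacher prior, $u_-=0$. At either maximizer, $\operatorname{Var}\zeta=O(\rho^{1/24})$. By the envelope theorem, $\cF_\pm'=u_\pm^d/2$ almost everywhere. So
\begin{equation}\label{eq:slopes}
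\cF_-'=o(1)\,,\qquad\cF_+'=\tfrac12-o(1)\,.
\end{equation}

Condition~\eqref{eq:tangent} of Lemma~\ref{lem:guerra} holds by convexity when $v\ge0$ or $d$ is even. It also holds for $u=u_+$ and $v<0$ when $d\geq3$, since its right side is then below $-1$. In the remaining case $u_-=0$ and $\cF_-=0$. Hence $\D\geq\max\{\cF_-,\cF_+\}$.

\paragraph{Upper bounds on the two branches.}
Fix $w$ and $u=u_\pm$. Put $m=\ip w{w'}/k$ and $\delta=1/(900d^2)$. Define
\[
\Lambda_\pm=\E_{w'}\Big[\1_{|m-u|\leq\delta}\exp\Big(\lambda m^d+\sqrt\lambda\,\ip Z{(w'/\sqrt k)^{\otimes d}}-\lambda/2\Big)\Big]\,,
\]
which is the part of $\Lambda(Y)$ coming from overlaps near $u$. We claim that
\begin{equation}\label{eq:branch}
\E\log\Lambda_\pm\leq\cF_\pm+O(\log2k)\,.
\end{equation}

Replace the Gaussian term in the exponent by $\sqrt\gamma\ip z{w'}$, where $z\sim\mathcal N(0,I_p)$. The two covariances, as functions of the overlap $v$, differ by $\lambda(v^d-du^{d-1}v)$. By Gaussian interpolation and~\eqref{eq:tangent}, the replacement lowers $\E\log\Lambda_\pm$ by at most $\frac\lambda2(1-du^{d-1}+(d-1)u^d)$. When $u=0$, the same bound is Jensen's inequality. Next use
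\[
m^d\leq du^{d-1}m-(d-1)u^d+d^2(m-u)^2\,,
\]
and bound the law of $w'$ by $O(\sqrt k)$ times the law of $p$ independent copies of $\mathsf S$. After normalizing the resulting product measure and applying Jensen's inequality, we get
\[
\E\log\Lambda_\pm\leq\cF_\pm+O(\log2k)+\log\E\big[\1_{|\bar\zeta-u|\leq\delta}\,e^{k\Gamma(\bar\zeta-u)^2}\big]\,.
\]
Here $\Gamma=d^2\lambda/k\leq3d^2\ell$, and $\bar\zeta$ is the average of $k$ independent copies of $\zeta$.

For $|h|\leq\ell/100$ and large $p$,
\[
\log\E e^{h(\zeta-u)}\leq h^2e^{2|h|}\operatorname{Var}\zeta\leq h^2\rho^{1/50}\,.
\]
Taking $h=\pm3\Gamma a$ gives $\PP(|\bar\zeta-u|\geq a)\leq2e^{-2k\Gamma a^2}$ for $a\leq\delta$. The last expectation is therefore at most $3$, which proves~\eqref{eq:branch}.

\paragraph{Locating the window.}
Fix $s>0$, and let $\lambda_\pm=(\theta\pm s)^2$. By~\eqref{eq:rule}, with probability $\Phi(s)-o(1)$ the posterior mean is $X+o(1)$ at $\lambda_+$, and with the same probability it is $o(1)$ at $\lambda_-$. In the first case the posterior concentrates on $m=1-o(1)$, up to the symmetry $w'\mapsto-w'$ if present. In the second it concentrates on $m=o(1)$, since negative values of $R$ are negligible by Lemma~\ref{lem:second}. So $\Lambda_\pm\geq\Lambda(Y)/3$ at $\lambda_\pm$ with probability at least $\Phi(s)-o(1)$.

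By the Poincar\'e inequality, $\log(\Lambda(Y)/\Lambda_\pm)$ has variance at most $4\lambda_\pm$. Cantelli's inequality then bounds its mean by $(C\sqrt{\Phi(-s)}+o(1))\theta$. Since $\log2k=o(\theta)$, \eqref{eq:branch} gives
\[
0\leq\D(\lambda_\pm)-\cF_\pm(\lambda_\pm)\leq\big(C\sqrt{\Phi(-s)}+o(1)\big)\theta\,.
\]
By~\eqref{eq:immse} and Theorem~\ref{thm:window},
\[
\D(\lambda_+)-\D(\lambda_-)=\int_{-s}^s(\theta+v)\Phi(v)\,\mathrm dv+o(\theta)=s\theta+o(\theta)\,.
\]
By~\eqref{eq:slopes}, $\cF_+(\lambda_+)-\cF_-(\lambda_-)=\cF_+(\theta^2)-\cF_-(\theta^2)+s\theta+o(\theta)$. Letting $s\to\infty$ after $p\to\infty$, we obtain $\cF_+(\theta^2)-\cF_-(\theta^2)=o(\theta)$. Using~\eqref{eq:slopes} again, $\lambda_*$ exists, is unique, and satisfies $\sqrt{\lambda_*}=\theta+o(1)$.

\paragraph{The expansion of $\lambda_*$.}
Let $c_d=(d-1)^2/(4d)$. We have
\[
\cF(\lambda,u)=\tfrac\lambda2\big(du^{d-1}-(d-1)u^d\big)-pH(\mathsf S)+pH(\mathsf S|y)\,.
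\]
The bracket is at most $1$, with equality at $u=1$. Stirling's formula gives $pH(\mathsf S)=L+O(\log2k)$. At $\lambda=\lambda_*$, both $u=1$ and $u=u_+$ give $\gamma=(2d+o(1))\ell$. Then~\eqref{eq:bayes}, Fano's inequality and $H(\mathsf S|y)\geq P_e$ give $H(\mathsf S|y)=\rho^{1+c_d+o(1)}$. Thus
\[
\cF_+(\lambda_*)=\lambda_*/2-L+k\rho^{c_d+o(1)}+O(\log2k)\,.
\]
At $u_-$ we have $\gamma=o(1)$, so $u_-=O(\rho)$. By convexity of $\psi$,
\[
0\leq\cF_-\leq p\gamma\psi'(\gamma)=d\lambda u_-^d/2=O(k\ell\rho^d)\,.
\]
Since $c_d<d$, the expansion follows.
\end{proof}

\section{Additional lemmas}
The first lemma is a form of the conditional second moment bound of~\cite{NZ}.

\begin{lemma}\label{lem:second}
Suppose $\{\PN\}$ obeys $r$, and define $R$ using a prior $\nu\leq C\PN$. Suppose $r$ is continuous at $q\in(0,1]$ and $\beta_0\rnz(q)<r(q)$. Then $q$ has a neighborhood $I$ such that $\PP(R\in I)\to0$ uniformly in $\lambda\leq2\beta_0L$. Also, for every prior and every $\ep>0$, $\PP(R\leq-\ep)\leq2e^{-\lambda\ep/2}$.
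\end{lemma}
\begin{proof}
With respect to $\nu\otimes\nu\otimes\mathcal N(0,I_N)$, the triple $(X,X',Y)$ has density $e^{\sqrt\lambda v-\lambda}/\Lambda(y)$, where $v=\ip{x+x'}y$. The events $\{\Lambda(Y)<e^{-K}\}$ and $\{v>2\sqrt\lambda+2K\}$ have probabilities at most $e^{-K}$ and $2\Phi(-K)$. Off these events, for any $a\in[0,1]$, the density is at most
\[
\exp\big(K+a\sqrt\lambda v+(1-a)(2\lambda+2K\sqrt\lambda)-\lambda\big)\,.
\]
Under pure noise, $v\sim\mathcal N(0,2+2\ip x{x'})$. Taking $K=L^{1/4}$ and $a=1/(1+t)$, we get for $0<s<t\le1$
\[
\PP(s\leq R\leq t)\leq o(1)+C^2\exp\Big(\frac{\lambda t}{1+t}-r(s)L+o(L)\Big)\,.
\]
Choosing $s,t$ close to $q$ proves the first claim. For the second, discard only the first event, with $K=\lambda\ep/2$, and use $\E e^{\sqrt\lambda v-\lambda}=e^{\lambda\ip x{x'}}$.
\end{proof}

The second is the interpolation bound of~\cite{KXZ,LMLKZ}, stated without independence of the coordinates.

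\begin{lemma}\label{lem:guerra}
Let $w\in\RR^p$ be finitely supported with $\|w\|^2=k$, and suppose each coordinate has the law of $\mathsf S$. Let $X=(w/\sqrt k)^{\otimes d}$, and define $\cF$ by~\eqref{eq:potential}. Suppose $u\in[0,1]$ satisfies
\begin{equation}\label{eq:tangent}
v^d\geq du^{d-1}v-(d-1)u^d
\end{equation}
for every value $v=\ip w{w'}/k$ with $w,w'$ in the support. Then $\D(\lambda)\geq\cF(\lambda,u)$.
\end{lemma}
\begin{proof}
For $a\in[0,1]$, observe $X$ at SNR $a\lambda$ and $w$ at SNR $(1-a)\gamma$, with independent noises. Let $f(a)$ be the divergence of the joint observation from pure noise. Let $v$ be the normalized overlap of $w$ with a posterior sample. By the I-MMSE relation and~\eqref{eq:tangent},
\[
f'(a)=\tfrac\lambda2\E[v^d-du^{d-1}v]\geq-\tfrac\lambda2(d-1)u^d\,.
\]
At $a=0$ the channel is memoryless, so its mutual information is at most the sum over coordinates. Hence $f(0)\geq p\psi(\gamma)$. Since $f(1)=\D(\lambda)$, the claim follows.
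\end{proof}

\end{document}
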